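\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\Reg{{\mathcal R}}
\def\av{{\mathbf a}}
\def\dv{\operatorname{div}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal regularity of a free boundary in Orlicz spaces]
{Optimal regularity of the free boundary for a minimum problem in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider minimizers of $\int_\Omega G(|\nabla u|)+\lambda\chi_{\{u>0\}}\,dx$,
and weak solutions of the associated free boundary problem, for a $C^2$
function $G$ satisfying Lieberman's conditions. Mart\'{\i}nez and Wolanski
proved that the regular part of the free boundary is $C^{1,\alpha}$. Under the
same hypotheses we prove that it is $C^{2,\gamma}$ for every $\gamma<1$ and
real analytic on a dense open set, and that it need not be $C^{2,1}$. We also
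obtain a $C^{2,\alpha}$ estimate depending only on the structural constants.
If $G$ is of class $C^\ell$, the regular part is $C^\kappa$ for every
$\kappa<2\ell-1$, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the smoothness of the free boundary
$\Omega\cap\partial\{u>0\}$ of nonnegative minimizers of
\[
\mathcal J(u)=\int_\Omega G(|\nabla u|)+\lambda\chi_{\{u>0\}}\,dx,
\qquad \Omega\subset\R^N,\quad N\ge2 .
\]
Here $\lambda>0$, $G(0)=0$, and $g=G'$ is positive and $C^1$ on $(0,\infty)$
and satisfies the conditions of Lieberman \cite{Li},
\begin{equation}\label{cond}
0<\delta\le m(s):=\frac{sg'(s)}{g(s)}\le g_0\qquad\text{for }s>0 .
\end{equation}
If $\lambda^*g(\lambda^*)-G(\lambda^*)=\lambda$, minimizers solve
\begin{equation}\label{fbp}
\mathcal Lu:=\dv\Big(g(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=0
\ \text{ in }\{u>0\},\qquad |\nabla u|=\lambda^*\ \text{ on }\partial\{u>0\}.
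\end{equation}

The case $G(s)=s^2$ goes back to \cite{AC}. Uniformly elliptic equations were
treated in \cite{ACF}, and the $p$-Laplacian in \cite{DP}. Mart\'{\i}nez and
Wolanski \cite{MW} developed the theory under \eqref{cond} alone, for
minimizers and for two larger classes of \emph{weak solutions} of \eqref{fbp}
(\cite[Definitions 8.1 and 8.2]{MW}).

Call a free boundary point \emph{regular} if, near it, $\{u>0\}$ is the region
above a $C^1$ graph, $u$ is $C^1$ up to this graph, and $|\nabla u|=\lambda^*$
on it. Let $\Reg$ be the set of regular points. By
\cite[Theorems 1.3 and 9.4]{MW} (see Lemma \ref{regular}), $\Reg$ is a
$C^{1,\alpha}$ surface containing $\mathcal H^{N-1}$-almost all of the reduced
free boundary. For minimizers it contains all of the reduced free boundary, and
the rest of the free boundary is $\mathcal H^{N-1}$-null.

Two questions arise. One is the size of the singular set. De Rosa, Neumayer and
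Yu \cite{DNY} have recently shown that it has codimension larger than two for
minimizers of a class of uniformly convex functionals, and for the
$p$-Laplacian. The other question, the one we study, is how smooth $\Reg$ is.
The answers known to us need more smoothness of $G$, because they rest on
Schauder estimates for $u$. The method of Kinderlehrer and Nirenberg \cite{KN}
gives $\Reg\in C^{k,\alpha}$ if $G\in C^{k,\alpha}$, $k\ge2$, and analyticity if
$G$ is analytic. Likewise, the $C^{2,\alpha}$ regularity in \cite{DNY} assumes
H\"older continuous second derivatives of the integrand. Under \eqref{cond} the
coefficients of the equation are merely continuous.

We show that the free boundary is much smoother than the equation. Our first
two results need no hypothesis beyond those of \cite{MW}.

\begin{teo}\label{main}
Let $g$ satisfy \eqref{cond} and let $u$ be a weak solution, for instance a
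minimizer.
\begin{enumerate}
\item $\Reg$ is a $C^{2,\gamma}$ surface for every $\gamma<1$, and near $\Reg$
the function $u$ is $C^2$ in $\overline{\{u>0\}}$.
\item $\Reg$ is real analytic near every point where its mean curvature $H$ is
not zero. Hence it is real analytic outside the relatively closed, nowhere
dense set $\partial\{H=0\}$.
\end{enumerate}
\end{teo}

\begin{teo}\label{uniform}
There are $\alpha,\ep_0,C>0$, depending only on $N,\delta,g_0$, with the
following property. Suppose that $\{u>0\}=\{x_N>f(x)\}$ in $B_1$, that $f(0)=0$,
that all free boundary points in $B_1$ are regular, and that
$|\nabla u-\lambda^*e_N|\le\ep_0\lambda^*$ in $B_1\cap\{u>0\}$. Then
$\|f\|_{C^{2,\alpha}(\{|x|<1/2\})}\le C$.
\end{teo}

Each additional derivative of $G$ gives \emph{two} derivatives of the free
boundary, and it is needed only at the point $\lambda^*$. For noninteger
$\kappa$ we write $C^\kappa=C^{k,\kappa-k}$, $k=\lfloor\kappa\rfloor$.

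\begin{teo}\label{double}
In the setting of Theorem \ref{main}, assume that for a real number $\ell\ge2$
and a polynomial $\bar g$,
\begin{equation}\label{taylor}
g'(s)=\bar g'(s)+O(|s-\lambda^*|^{\ell-2})\qquad\text{as }s\to\lambda^* .
\end{equation}
Then $\Reg$ is a $C^\kappa$ surface for every $\kappa<2\ell-1$.
\end{teo}

Condition \eqref{taylor} holds if $G\in C^\ell$, and it always holds with
$\ell=2$. The exponents cannot be improved, even for minimizers.

\begin{teo}\label{sharp}
\begin{enumerate}
\item If $N\ge3$, there are a function $g$ satisfying \eqref{cond} and a
minimizer for which $\Reg$ is not locally $C^{2,1}$.
\item If $N\ge2$, $\ell\ge2$ and $\kappa>2\ell-1$, there are a function $g$
satisfying \eqref{cond} and \eqref{taylor} and a minimizer for which $\Reg$ is
not locally $C^\kappa$.
\end{enumerate}
\end{teo}

In particular, the exceptional set in Theorem \ref{main}(2) cannot be removed.
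We have not been able to decide whether it always has $\mathcal H^{N-1}$ measure
zero. We also leave open the endpoint $\kappa=2\ell-1$ for $\ell>2$.

\subsection*{Outline of the paper and technical comments}
The rough coefficient $m$ depends on the single quantity $|\nabla u|$, which is
constant on the free boundary. All the proofs exploit this.

In Section 2 we flatten the free boundary as in \cite{KN} and state an
iteration lemma of Campanato type.

In Section 3 we prove Theorems \ref{main}(1) and \ref{uniform}. We correct
quadratic polynomials by functions of one variable, so that they solve the
rough part of the equation exactly.

In Section 4 we prove analyticity. A contact transformation makes $|\nabla u|$
an independent variable, as Chaplygin's hodograph method does in the plane. We
then apply the implicit function theorem to translations, a device due to
Masuda and Angenent (see \cite{An}). The closest precedent we know is the
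theorem of Constantin and Escher \cite{CE} on the analyticity of streamlines of
water waves with nonanalytic vorticity.

In Section 5 we prove Theorem \ref{double}. The doubling comes from the fact
that $|\nabla u|-\lambda^*$ vanishes almost quadratically where $H=0$.

In Section 6 we construct the examples.

\section{The problem in hodograph variables}

In this section we fix the notation and collect the linear tools. Replacing $u$
by $u/\lambda^*$ and $g(s)$ by $g(\lambda^*s)/g(\lambda^*)$, we assume that
$\lambda^*=g(1)=1$. We put
\[
m_0=g'(1),\qquad h(s)=G(s)+\lambda-sg(s),
\]
so that $h(1)=0$ and $h'(s)=-sg'(s)$.

\begin{lema}\label{regular}
Every point to which the flatness theorem \cite[Theorem 9.3]{MW} applies is
regular.
\end{lema}
\begin{proof}
The proof of that theorem shows that the nearby free boundary is a
$C^{1,\alpha}$ graph, and that flatness improves geometrically at each of its
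points $X_1$. That is, if $\nu$ is the inner normal,
$|u(X)-\langle X-X_1,\nu(X_1)\rangle^+|\le C|X-X_1|^{1+\alpha}$.
Let $X\in\{u>0\}$ tend to a point $X_0$ of the graph, and rescale the largest
ball in $\{u>0\}$ centered at $X$ to unit size. The rescaled solutions converge
uniformly to an affine function with gradient $\nu(X_0)$. By the interior
$C^{1,\alpha}$ estimate of \cite{Li}, $\nabla u(X)\to\nu(X_0)$.
\end{proof}

We write $y=(x,t)\in\R^{N-1}\times\R$ and $B_r^+=B_r\cap\{t>0\}$. The operators
$\nabla',\dv',\Delta'$ act on $x$. We say that $\dv F=0$ in $B_r^+$ if
$\int_{B_r^+}F\cdot\nabla\phi=0$ for all $\phi\in C_0^\infty(B_r)$. Thus
\emph{equations in half balls always include the conormal condition}. By
$\|\cdot\|_r$ we denote the quadratic mean over $B_r$ or $B_r^+$.

Let $0\in\Reg$ and $\nabla u(0)=e_N$. Define $v\in C^1(\overline{B_\rho^+})$ by
$u(x,v(x,t))=t$. The free boundary is the graph of $f=v(\cdot,0)$. Set
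\[
Q=\sqrt{1+|\nabla'v|^2},\qquad s=|\nabla u|=Q/v_t,\qquad w=1/s .
\]
In $\{u>0\}$, near $0$, the equation is uniformly elliptic and
$u\in W^{2,2}_{loc}$. The field $\nu=\nabla u/s$ satisfies
$\dv\nu=-\dv'(\nabla'v/Q)$ and
$\partial_\nu=s\partial_t-Q^{-1}\nabla'v\cdot\nabla'$. Hence \eqref{fbp} becomes
\begin{equation}\label{nondiv}
\dv'\frac{\nabla'v}{Q}+\frac{m(1/w)}{w^2}
\Big(w_t-\frac wQ\nabla'v\cdot\nabla'w\Big)=0,\qquad w=1\text{ on }\{t=0\}.
\end{equation}
Equivalently,
\begin{equation}\label{hodo}
\dv\av(\nabla v)=0\ \text{ in }B_\rho^+,\qquad
\av(\nabla v)=\big(g(s)\nabla'v/Q,\ h(s)\big).
\end{equation}
Here $\av=\nabla\Phi$, where $\Phi(p)=p_N(G(S(p))+\lambda)$ and
$S(p)=\sqrt{1+|p'|^2}/p_N$. We have
$D^2\Phi(p)=\operatorname{diag}(1,\dots,1,g'(S(p)))+O(|p-e_N|)$. So
\eqref{hodo} is uniformly elliptic, with constants depending only on
$\delta,g_0$, when $\nabla v$ is close to $e_N$.

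\begin{lema}\label{linear}
There are $a,C>0$, depending only on $N$ and the ellipticity constants, such
that for every constant vector $p$ and all small $r$,
\begin{equation}\label{dg}
r^a[\nabla v]_{C^a(B_{r/2}^+)}\le C\|\nabla v-p\|_r .
\end{equation}
Moreover, near $0$, $v\in C^{1,\gamma}$ up to $\{t=0\}$ for every $\gamma<1$.
\end{lema}
\begin{proof}
Difference quotients of $v$ in $x$ solve linear uniformly elliptic conormal
problems, and the equation gives $|v_{tt}|\le C|\nabla\nabla'v|$. De Giorgi's
estimate, Caccioppoli's inequality and Morrey's lemma give \eqref{dg}. The
coefficients of these linear problems are then equicontinuous. The local
$W^{1,q}$ estimates yield $v\in W^{2,q}$ for every $q<\infty$.
\end{proof}

Except in the proof of Theorem \ref{uniform}, constants may depend on $\rho$, on
the exponents, on the modulus of continuity of $g'$, and on $\bar g$ and the
constant in \eqref{taylor}. They are uniform for free boundary points near a
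given one.

We shall use Campanato's theorem \cite{Ca}: if $\kappa$ is not an integer and,
on every small ball of radius $r$, $f$ is within $Cr^\kappa$ in quadratic mean
of a polynomial of degree less than $\kappa$, then $f\in C^\kappa$. When the
polynomials have bounded coefficients, this can be checked at each point in
coordinates tangent to the graph there. Indeed, a slightly rotated polynomial
graph is a smooth graph with bounded derivatives.

In the next lemma $D_r$ is either $B_r$ or $B_r^+$. The space $\mathcal Q$
consists of the harmonic polynomials of degree less than $\kappa$ that vanish at
$0$ and, in the case of half balls, are even in $t$.

\begin{lema}\label{iter}
Let $\kappa>1$ be a noninteger. There are $\ep,C_1>0$, depending on $N,\kappa$,
with the following property. Let $z\in H^1(D_1)$, $q_0\in\mathcal Q$, $E>0$ and
$0\le r_0<1$. Suppose that to each $q\in\mathcal Q$ with
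$\|\nabla(q-q_0)\|_1\le C_1E$ corresponds $P_q\in H^1(D_1)$, that
$\|\nabla(z-P_{q_0})\|_1\le E$, and that
\begin{enumerate}
\item[(i)] $\dv(\nabla(z-P_q)+F_q)=0$ in $D_1$, where
$\|F_q\|_r\le\ep\|\nabla(z-P_q)\|_r+Er^{\kappa-1}$ for $r_0<r\le1$;
\item[(ii)] $\|\nabla(P_q-P_{q'})-\nabla(q-q')\|_r\le\ep\|\nabla(q-q')\|_r$ for
$0<r\le1$.
\end{enumerate}
Then one of these $q$ satisfies $\|\nabla(z-P_q)\|_r\le C_1Er^{\kappa-1}$ for
$r_0<r\le1$.
\end{lema}
\begin{proof}
Let $k=\lfloor\kappa\rfloor$ and $e=\|\nabla(z-P_q)\|_r$. Let $U$ solve
$\dv\nabla U=0$ in $D_r$, with $U=z-P_q$ on the spherical boundary. Then
$\|\nabla U\|_r\le e$ and $\|\nabla(z-P_q-U)\|_r\le\|F_q\|_r$. The Taylor
polynomial $T\in\mathcal Q$ of $U-U(0)$ satisfies $\|\nabla T\|_r\le Ce$ and
$\|\nabla(U-T)\|_{\theta r}\le C\theta^ke$ for $\theta\le1/2$. By (ii),
\[
\|\nabla(z-P_{q+T})\|_{\theta r}\le
C(\theta^k+\ep\theta^{-N/2})e+\theta^{-N/2}Er^{\kappa-1}.
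\]
Choose $\theta$, and then $\ep$, so that the coefficient of $e$ is at most
$\theta^{\kappa-1}/2$. Iterating while $\theta^j>r_0$, we obtain $q_j$ with
\begin{gather*}
\|\nabla(z-P_{q_j})\|_{\theta^j}\le CE\theta^{j(\kappa-1)},\\
\|\nabla(q_{j+1}-q_j)\|_r\le CE\theta^{j(\kappa-k)}r^{k-1}\quad(r\ge\theta^j).
\end{gather*}
The last bounds are summable, so the $q_j$ remain admissible. Take for $q$ the
last of them, or their limit if $r_0=0$, and use (ii).
\end{proof}

\section{Second derivatives up to the free boundary}

In this section we prove Theorem \ref{main}(1) and Theorem \ref{uniform}.

\subsection{Continuity of the second derivatives}
We first construct the corrected polynomials. Here $\kappa=2+\gamma$ with
$0<\gamma<1$.

\begin{lema}\label{corr}
Let $\psi:\R\to\R$ have Lipschitz constant $\ep\le1/2$, with $\psi(0)=0$, and let
$\mathbf b(p)=p+\psi(p_N)e_N$. For each $q\in\mathcal Q$ there is $P_q$ with
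$\dv\mathbf b(\nabla P_q)=0$ in $D_1$ and
\begin{equation}\label{size}
|\nabla(P_q-q)|\le2\ep|\nabla q_t||y| ,
\end{equation}
and such that (ii) of Lemma \ref{iter} holds with $C\ep$ in place of $\ep$. In
the case of half balls, $P_q-q$ depends only on $t$.
\end{lema}
\begin{proof}
Write $q_t=c+\mathbf k\cdot y$. If $\mathbf k=0$, take $P_q=q$. Otherwise let
$\omega=\mathbf k/|\mathbf k|$ and let $Y$ be the unique solution of
\[
Y=\psi(c+\mathbf k\cdot y-\omega_N^2Y)-\psi(c).
\]
It is a Lipschitz function of $\omega\cdot y$, and $|Y|\le2\ep|\mathbf k||y|$. So
we can define $P_q$ by $\nabla P_q=\nabla q-\omega_NY\omega$. Then
\[
\mathbf b(\nabla P_q)=\nabla q+\psi(c)e_N+Y(e_N-\omega_N\omega)
\]
is divergence free, since $e_N-\omega_N\omega\perp\omega$. For half balls $c=0$
and $\omega=\pm e_N$, so $\mathbf b(\nabla P_q)=\nabla q$ satisfies the conormal
condition. Finally, (ii) follows from
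\[
|Y-Y'|\le C\ep\big(|c-c'|+|\mathbf k-\mathbf k'||y|+|\omega-\omega'||Y|\big)
\]
and $|\omega-\omega'||\mathbf k|\le2|\mathbf k-\mathbf k'|$.
\end{proof}

Note that \eqref{size} only uses the Lipschitz constant of $\psi$ within distance
$2|\mathbf k||y|$ of $c$.

\begin{teo}\label{C2}
Near $0$, $v$ is $C^2$ up to $\{t=0\}$ and $f\in C^{2,\gamma}$. There is a
function $\mu$ with $\mu(0^+)=0$ such that, for $y_0=(x_0,0)$,
\begin{equation}\label{hess}
|D^2v-D^2v(y_0)|\le Cr^\gamma+C\mu(r)|H(x_0)|\qquad\text{in }B_r^+(y_0).
\end{equation}
\end{teo}
\begin{proof}
\emph{Step 1: freezing.} Fix any point $y_0$ and let $p_0=\nabla v(y_0)$,
$s_0=S(p_0)$, $d=\nabla S(p_0)$ and $A=D^2\Phi(p_0)$. Splitting $G$ into its
quadratic Taylor polynomial at $s_0$ and a remainder, we get
\[
\av(p)=\av(p_0)+A(p-p_0)+\psi_0(d\cdot(p-p_0))\,d+O(|p-p_0|^2),
\]
where $\psi_0(\sigma)=(p_0)_N\big(g(s_0+\sigma)-g(s_0)-g'(s_0)\sigma\big)$.
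Since $\av_N=h\circ S$, we have $Ae_N=h'(s_0)d$.

Put $y=y_0+A^{1/2}O\tilde y$, where $O$ is orthogonal and $Oe_N$ is a positive
multiple of $A^{1/2}e_N$. This preserves horizontal planes and turns
$d\cdot\nabla$ into a multiple of $\partial_{\tilde t}$. In the new variables
$z=v-p_0\cdot y$ satisfies
\[
\dv\big(\nabla z+\psi(z_{\tilde t})e_N+F\big)=0,\qquad
|F|\le C|\nabla z|^2\le C|\tilde y|^{1+\gamma},
\]
by Lemma \ref{linear}. If $y_0\in\{t=0\}$ this includes the conormal condition,
because $\av_N(p_0)=0$. On $[-C\sqrt r,C\sqrt r]$ the function $\psi$ has
Lipschitz constant at most $\mu(r)$, where $\mu(0^+)=0$. When we work in a ball
of radius $r$, we take $\psi$ constant outside that interval. Thus Lemmas
\ref{iter} and \ref{corr} apply, after scaling, in all small balls.

\emph{Step 2: boundary points.} Let $y_0=(x_0,0)$. Apply the lemmas in a half ball
of fixed small radius, with $q_0=0$. We get
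$\|\nabla(z-P_q)\|_r\le Cr^{1+\gamma}$. The trace of $P_q$ is a quadratic
polynomial. By the trace and Poincar\'e inequalities and Campanato's theorem,
$f\in C^{2,\gamma}$.

Let $\pi_{y_0}$ be $q+p_0\cdot y$, written in the variable $y$, and let
$\Lambda=|D^2\pi_{y_0}d|$. By \eqref{size}, on half balls centered at $y_0$,
\begin{equation}\label{poly}
\|\nabla(v-\pi_{y_0})\|_r\le Cr\big(r^\gamma+\mu(r)\Lambda\big).
\end{equation}

\emph{Step 3: interior points.} Let $y_1=(x_0,t_1)$ and
$K=t_1^\gamma+\mu(2t_1)\Lambda$. The matrices $A$ at $y_1$ and $y_0$ differ by
$O(t_1^\gamma)+O(\mu(t_1))\,d\otimes d$. So, in the variables attached to $y_1$,
the Laplacian of $\pi_{y_0}$ is $O(K)$. In those variables
$\nabla\partial_{\tilde t}\pi_{y_0}$ is also $O(K)$.

Let $q_0$ be obtained from $\pi_{y_0}-\nabla v(y_1)\cdot y$ by subtracting a
constant and the multiple of $|\tilde y|^2$ that makes it harmonic. By
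\eqref{poly} and \eqref{size}, $\|\nabla(z-P_{q_0})\|_{ct_1}\le CKt_1$. The lemmas,
in the ball of radius $ct_1$, give a polynomial $q$, and a corresponding
$\pi_{y_1}$, with
\begin{equation}\label{normal}
|D^2\pi_{y_1}-D^2\pi_{y_0}|\le CK .
\end{equation}
Since $\nabla q(0)=\nabla z(0)=0$, \eqref{size} shows that
$\|\nabla(v-\pi_{y_1})\|_r=o(r)$ on balls centered at $y_1$, locally uniformly in
$y_1$. Hence the Hessians of the mollifications of $v$ converge locally
uniformly to $D^2\pi_y$. Therefore $v\in C^2(\{t>0\})$ and $D^2v(y)=D^2\pi_y$.

\emph{Step 4: conclusion.} By \eqref{normal}, $D^2v(\cdot,t)$ converges uniformly
as $t\to0$, so $v$ is $C^2$ up to the boundary. There $\nabla'w=0$ and, by
\eqref{nondiv},
\begin{equation}\label{H}
H:=-\dv'(\nabla'f/Q)=m_0w_t .
\end{equation}
Thus $\Lambda=|\nabla s(y_0)|=|H(x_0)|/m_0$. The identities $v_t=Q$ and
\eqref{H} express $D^2v(\cdot,0)$ as a smooth function of $\nabla'f$ and $D^2f$,
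so it is $C^\gamma$. Together with \eqref{normal} this gives \eqref{hess}, after
redefining $\mu$.
\end{proof}

This proves Theorem \ref{main}(1).

\subsection{An estimate with structural constants}
We now use the boundary Harnack principle \cite{CFMS} in place of the
continuity of $g'$.

\begin{proof}[Proof of Theorem \ref{uniform}]
Here constants depend only on $N,\delta,g_0$. Fix a free boundary point, take
tangent coordinates there and let $z=v-t$. By \eqref{hodo},
\[
\dv\big((\nabla'z,\beta(z_t))+F\big)=0,\qquad|F|\le C|\nabla z|^2 .
\]
Here $\beta(\sigma)=h(1/(1+\sigma))$ near $0$, extended to $\R$ with
$1/C\le\beta'\le C$. For a polynomial $\pi(x)$ of degree at most two, the function
\[
P_\pi=\pi(x)+\int_0^t\beta^{-1}(-\tau\Delta'\pi)\,d\tau
\]
solves this equation with $F=0$.

We claim that there is $\alpha\in(0,1/2)$ such that, if $V$ is any solution with
$F=0$ in $B_r^+$ and $e=\|\nabla(V-P_\pi)\|_r$, then some $\tilde\pi$ satisfies
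\[
\|\nabla'(\tilde\pi-\pi)\|_r\le Ce,\qquad
\|\nabla(V-P_{\tilde\pi})\|_{\theta r}\le C\theta^{1+2\alpha}e
\quad(0<\theta\le1/2).
\]
Take $r=1$. The function $U=\beta(V_t)+t\Delta'\pi$ is locally in $H^1$ up to
$\{t=0\}$, vanishes there, and has $\|U\|_1\le Ce$. Differentiating the equation
in $t$ gives
\[
\dv'\big(\nabla'U/\beta'(V_t)\big)+U_{tt}=0 .
\]
The function $t$ solves the same linear equation. By the boundary Harnack
principle, $U/t$ is H\"older continuous in $\overline{B_{1/2}^+}$ with norm at most
$Ce$. So $|U-\eta t|\le Ce|y|^{1+2\alpha}$ with $|\eta|\le Ce$.

Let $\pi_1=\pi-\eta|x|^2/(2N-2)$ and $Y=V-P_{\pi_1}$. Then $|Y_t|\le C|U-\eta t|$
and $\dv(\nabla Y+(U-\eta t-Y_t)e_N)=0$. Lemma \ref{iter} with $P_q=q$ gives a
harmonic $q$ of degree at most two with
$\|\nabla(Y-q)\|_\theta\le Ce\theta^{1+2\alpha}$. The bound on $Y_t$ forces
$q_t=0$. So $\tilde\pi=\pi_1+q$ proves the claim.

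If $V=z$ on the spherical boundary of $B_r^+$, then
$\|\nabla(z-V)\|_r\le C\|F\|_r$. So for a fixed small $\theta$ and $r_j=c\theta^j$
we find $\pi_j$, with $\pi_0=0$, such that $e_j=\|\nabla(z-P_{\pi_j})\|_{r_j}$
satisfies
\[
e_{j+1}\le\tfrac12\theta^{1+\alpha}e_j+C\|F\|_{r_j},\qquad
\|\nabla'(\pi_{j+1}-\pi_j)\|_{r_j}\le C(e_j+\|F\|_{r_j}).
\]
Suppose that $|\nabla z|\le C|y|^b$ with $0<b<1/2$. Then $e_j\le Cr_j^{2b}$ and
$|D^2\pi_j|\le Cr_j^{2b-1}$, and \eqref{dg} gives $|\nabla z|\le C|y|^{2b}$.
Starting from \eqref{dg}, we reach $|\nabla z|\le C|y|^{3/4}$ in finitely many
steps. Then $e_j\le Cr_j^{1+\alpha}$ and the $\pi_j$ are bounded. The trace
inequality and Campanato's theorem finish the proof.
\end{proof}

\section{Analyticity of the free boundary}

In this section we prove Theorem \ref{main}(2). We begin with a lemma on
equations that are analytic in all variables but one. The independent variables
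are $(\xi,\tau)\in\R^{N-1}\times\R$, and $L=\Delta'+m_0\partial_\tau^2$.

\begin{lema}\label{analytic}
Let $\mathcal N(\xi,\tau,P,R)$ be defined and continuous for $\tau\in[0,2]$ and
complex $\xi,P,R$ with $|\xi|<3$, $|P|+|R|<1/4$. Assume that it is holomorphic in
$(\xi,P,R)$, real for real arguments, and that $|\mathcal N|\le C_0(\ep+|R|^2)$.
Let $\|Z\|_{C^2(\overline{B_2^+})}\le\ep$ and
\[
LZ=\mathcal N(\xi,\tau,\nabla Z,D^2Z),\qquad Z_\tau=0\text{ on }\{\tau=0\}.
\]
If $\ep$ is small, $Z(\cdot,0)$ extends holomorphically to $|\xi|<c$ and is bounded
there by $CE$, where
\[
E=\|Z\|_{L^2(B_2^+)}+\sup|\mathcal N(\xi,\tau,0,0)| .
\]
The constants depend only on $N,m_0,C_0$.
\end{lema}
\begin{proof}
Note that $E\le C\ep$, and fix $q>N$. By Cauchy's estimates,
$\mathcal N_P$, $\mathcal N_R$ and their $\xi$-derivatives are $O(\sqrt\ep)$ when
$|\xi|\le5/2$ and $|P|+|R|\le C\ep$. Apply the $W^{2,q}$ estimates for small
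perturbations of $L$, first to $Z$ and then to its difference quotients in
$\xi$. This bounds $Z$ and $\nabla'Z$ in $W^{2,q}(B_1^+)$ by $CE$. Sobolev's
embedding and the equation give $|D^2Z|\le CE$ in $B_1^+$.

On $\Sigma=(\R/8\mathbb Z)^{N-1}\times(0,2)$ consider the complex Banach spaces
\begin{align*}
\mathcal Y&=\{F\in L^\infty:\nabla'F\in L^q\},\\
\mathcal X&=\{U\in W^{2,\infty}:\nabla'U\in W^{2,q},\
U_\tau(\cdot,0)=U(\cdot,2)=0\}.
\end{align*}
The space $\mathcal Y$ is a Banach algebra, and $L:\mathcal X\to\mathcal Y$ is an
isomorphism. Indeed, $L$ commutes with $\nabla'$, so the $W^{2,q}$ theory bounds
$\nabla'U$ in $W^{2,q}\subset C^1$, and then the equation bounds $U_{\tau\tau}$.

Take radial cutoffs $\chi\in C_0^\infty(B_{1/2})$ and $\zeta\in C_0^\infty(B_1)$
with $\chi(0)=1$ and $\zeta=1$ in $B_{3/4}$. For small $a\in\R^{N-1}$ let
$\Theta_a(\xi,\tau)=(\xi+a\chi,\tau)$. Write the equation as $\mathcal E(Z)=0$, and
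let $\mathcal E_a(W)=\mathcal E(W\circ\Theta_a^{-1})\circ\Theta_a$. Since $\Theta_a$
does not move $\tau$, the chain rule gives an expression for $\mathcal E_a$ that
is holomorphic in $a$. Therefore
\[
\mathcal F(a,U)=\zeta\,\mathcal E_a(Z+U)+(1-\zeta)LU
\]
is holomorphic from a fixed neighborhood of $0$ in
$\mathbb C^{N-1}\times\mathcal X$ into $\mathcal Y$. By the first paragraph,
\[
\|\mathcal F(a,0)\|\le CE,\qquad
\|D_U\mathcal F(a,U)-L\|\le C(\sqrt\ep+|a|+\|U\|).
\]
By the contraction principle, for $|a|<c$ the equation $\mathcal F(a,U)=0$ has
exactly one solution $U(a)$ with $\|U\|<c$. It is holomorphic in $a$, and
$\|U(a)\|\le CE$.

For real $a$ the function $Z\circ\Theta_a-Z$ belongs to $\mathcal X$, has norm at
most $CE$, and solves this equation. Hence $Z(a,0)=Z(0)+U(a)(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take tangent coordinates at a point where $H\ne0$. Let $M=D^2f(0)$ and
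$\eta=H(0)/m_0$. By \eqref{H}, $D^2v(0)=\operatorname{diag}(M,\eta)$ and
$\operatorname{tr}M=-m_0\eta$. Fix $\gamma<1$ and put
\begin{equation}\label{radius}
r=c_*|\eta|^{1/\gamma}.
\end{equation}
Given $\ep>0$, if $c_*$ is small then \eqref{hess} gives
\begin{equation}\label{close}
r\le\ep|\eta|,\qquad|D^2v-D^2v(0)|\le\ep|\eta|\quad\text{in }B_{3r}^+ .
\end{equation}

Write $p=\nabla'v$ and define
\begin{equation}\label{contact}
x^*=x+\frac{twp}Q,\qquad V=v-\frac{tw}Q .
\end{equation}
Thus $(x^*,V)$ is the point $X-u\nabla u/|\nabla u|^2$ of the original space. From
$dv=p\cdot dx+wQ\,dt$ and $d(1/Q)+p\cdot d(p/Q)=0$ we obtain
\begin{equation}\label{form}
dV=p\cdot dx^*-tQ\,dw .
\end{equation}
Define $\xi,\tau,Z$ by
\begin{equation}\label{scale}
x^*=r\xi,\qquad w=1+\eta r\tau,\qquad
V=\tfrac12x^*\cdot Mx^*+\eta r^2\big(Z-\tfrac12\tau^2\big).
\end{equation}
By \eqref{close}, the map $(x,t)/r\mapsto(\xi,\tau)$ is within $C\ep$ of the
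identity in $C^1(\overline{B_3^+})$. It is the identity on $\{t=0\}$. So $Z$ is a
function of $(\xi,\tau)\in\overline{B_2^+}$, and \eqref{form} reads
\begin{equation}\label{inverse}
p=r(M\xi+\eta\nabla'Z),\qquad tQ=r(\tau-Z_\tau).
\end{equation}
It follows that $Z\in C^2$, that $\|Z\|_{C^2}\le C\ep$, and that $Z_\tau=0$ on
$\{\tau=0\}$.

Formulas \eqref{contact} and \eqref{inverse} express $(x,t)/r$ as an analytic
function of $(\xi,\tau,\nabla Z)$, of the form $(\xi,\tau-Z_\tau)+O(r)$. Up to
errors $O(r)$ in the coefficients, we therefore have
\[
r\partial_{x_i}=\partial_{\xi_i}+\frac{Z_{\xi_i\tau}}{1-Z_{\tau\tau}}\partial_\tau,
\qquad r\partial_t=\frac1{1-Z_{\tau\tau}}\partial_\tau .
\]
Substituting in \eqref{nondiv} and dividing by $\eta$, we find
\begin{equation}\label{Zeq}
\Delta'Z+\frac{\nabla'Z_\tau\cdot\nabla'Z_\tau+\tilde m(\tau)}{1-Z_{\tau\tau}}-m_0
=\frac r\eta\big(\mathcal O_1+\tilde m(\tau)\mathcal O_2\big).
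\end{equation}
Here $\tilde m(\tau)=m(1/(1+\eta r\tau))$. The $\mathcal O_i$ are holomorphic
functions of $(\xi,\tau,\nabla Z,D^2Z)$, independent of $g$, and uniformly bounded
for $|\xi|,|\tau|<3$ and $|\nabla Z|+|D^2Z|<1/2$.

The only nonanalytic coefficient depends on $\tau$ alone, and
$|\tilde m-m_0|\le\ep$ if $c_*$ is small. So Lemma \ref{analytic} applies. Since
$f(r\xi)=\frac12r^2\xi\cdot M\xi+\eta r^2Z(\xi,0)$, the function $f$ has a bounded
holomorphic extension to $|x|<cr$.

Finally, in the interior of $\{H=0\}$ the free boundary is a $C^2$ minimal
surface, hence analytic.
\end{proof}

\section{Points of small mean curvature}

In this section we prove Theorem \ref{double}. We may assume that $\ell>2$ and
$\bar g(1)=1$. Let $\bar m$ and $\bar\av$ be defined from $\bar g$ as $m$ and $\av$
are from $g$, using $\bar h(s)=-\int_1^s\sigma\bar g'(\sigma)\,d\sigma$. Then
\begin{equation}\label{error}
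|\av(\nabla v)-\bar\av(\nabla v)|\le C|s-1|^{\ell-1},\qquad
|m(s)-\bar m(s)|\le C|s-1|^{\ell-2}.
\end{equation}
For a polynomial $P(x)$ with $\nabla'P(0)$ small, the Cauchy--Kovalevskaya theorem
gives an analytic solution $v_P$ near $0$ of
\[
\dv\bar\av(\nabla v_P)=0,\qquad
v_P=P,\quad\partial_tv_P=\sqrt{1+|\nabla'P|^2}\quad\text{on }\{t=0\}.
\]
It satisfies the conormal condition. If the degree and the coefficients of $P$
are bounded, then $v_P$ is holomorphic and bounded in a fixed complex ball.

\begin{lema}\label{approx}
Let $\kappa>1$ be a noninteger and $\nabla v(0)=e_N$. Suppose that
$|\av(\nabla v)-\bar\av(\nabla v)|\le K\varrho^{\kappa-1}$ in $B_\varrho^+$ for
$r_0<\varrho\le\rho$. Then there is a polynomial $P$ of degree less than $\kappa$,
with coefficients bounded by $C$, such that
\[
\|\nabla(v-v_P)\|_\varrho\le C\varrho^{\kappa-1}\qquad
\text{for }r_0<\varrho\le c .
\]
The constants $c,C$ do not depend on $r_0$.
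\end{lema}
\begin{proof}
After a dilation we may assume that $\rho=1$, and that $K$ and
$\sup|\nabla v-e_N|$ are as small as we wish. The map $P\mapsto v_P$ commutes
with dilations, and it is $C^1$ from a neighborhood of $0$ into
$C^1(\overline{B_1^+})$. Its differential at $0$ sends $P$ to the polynomial $q$
that is even in $t$ and satisfies $\Delta'q+m_0q_{tt}=0$, $q(\cdot,0)=P$.

Stretch $t$ so that this operator becomes the Laplacian, and put
$P_q=v_{q(\cdot,0)}$. Hypothesis (ii) of Lemma \ref{iter} follows from the
properties just listed. Hypothesis (i) follows by subtracting the equations for
$v$ and $v_P$, since $D\bar\av$ is continuous. Apply that lemma with $q_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
It suffices to treat noninteger $\kappa=1+(1+\gamma)(\ell-1)$ with $\gamma<1$. Note
that $\kappa>2+\gamma$. We verify Campanato's condition at an arbitrary point, in
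tangent coordinates. Let $\eta$ and $r$ be as in \eqref{radius}, with $r=0$ if
$\eta=0$. If $|\eta|$ is larger than a fixed constant, the condition follows from
Section 4. So we assume that $|\eta|$ is small.

\emph{Radii $\varrho>r$.} By \eqref{hess},
$|\nabla s|\le C(|\eta|+\varrho^\gamma)\le C\varrho^\gamma$ in $B_\varrho^+$, so
$|s-1|\le C\varrho^{1+\gamma}$ there. By \eqref{error}, Lemma \ref{approx} applies
with $r_0=r$. The trace inequality shows that, on $\{|x|<\varrho\}$, $f-P$ is
within $C\varrho^\kappa$ of a constant in quadratic mean.

\emph{Radii $\varrho\le r$.} Add a constant to $P$ so that
\begin{equation}\label{near}
\|v-v_P\|_{3r}+r\|\nabla(v-v_P)\|_{3r}\le Cr^\kappa .
\end{equation}
Since $|\eta|$ is small, the right side is at most $\ep|\eta|r^2$. Let $T$ be the
quadratic Taylor polynomial of $v$ at $0$. By \eqref{close}, \eqref{near} and
$|D^3v_P|\le C$, we have $|v_P-T|\le C\ep|\eta|r^2$ in the complex ball of radius
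$10r$.

So we can apply \eqref{contact} and \eqref{scale} to $v_P$, with the same
$M,\eta,r$. We obtain a function $\bar Z$ that is holomorphic and $O(\ep)$ for
$|\xi|,|\tau|<4$. It solves \eqref{Zeq} with $\bar m$ in place of $m$, and
$\bar Z_\tau=0$ on $\{\tau=0\}$.

The points $(\xi,\tau,Z)$ that $v$ and $v_P$ assign to the same $(x,t)$ differ by at
most $C(|v-v_P|+r|\nabla(v-v_P)|)/(|\eta|r^2)$. Hence
\[
\|Z-\bar Z\|_{L^2(B_2^+)}\le Cr^{\kappa-2}/|\eta| .
\]
The difference $Z-\bar Z$ solves an equation as in Lemma \ref{analytic}. By
\eqref{error}, its nonlinearity satisfies
\[
|\mathcal N(\xi,\tau,0,0)|\le C(|\eta|r)^{\ell-2}\le Cr^{\kappa-2}/|\eta| .
\]
Since $(f-P)(r\xi)=\eta r^2(Z-\bar Z)(\xi,0)$, that lemma shows that $f-P$ is
holomorphic and bounded by $Cr^\kappa$ for $|x|<cr$. By Cauchy's estimates it is
within $C\varrho^\kappa$ of its Taylor polynomial of degree $\lfloor\kappa\rfloor$
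for $|x|<\varrho\le cr/2$. The radii between $cr/2$ and $r$ are covered by
\eqref{near}.
\end{proof}

\section{Optimality}

In this section we prove Theorem \ref{sharp}. By the next lemma it is enough to
construct local solutions of \eqref{hodo}. In particular, examples extend to
higher dimensions by adding dummy variables.

\begin{lema}
Near a regular point, a solution $u$ of \eqref{fbp} is a minimizer.
\end{lema}
\begin{proof}
Take a small cylinder about the point, in which $u\le T$, such that $v$ is defined
over its base for $0\le t\le T$. Let $\Xi(x,t)=g(s)(-\nabla'v,1)/Q$. By
\eqref{hodo}, $\dv'\int_0^t\Xi'\,d\tau=h(s(x,t))$, where $\Xi'$ is the horizontal
part of $\Xi$. Truncation lowers the energy, so consider a competitor $U$ with
$0\le U\le T$. The convexity of $G$ and $h(1)=0$ give
\[
G(|\nabla U|)+\lambda\chi_{\{U>0\}}\ge\Xi(x,U)\cdot\nabla U+h(s(x,U))
=\dv\int_0^U\Xi(x,\tau)\,d\tau .
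\]
Equality holds for $U=u$, and the integral of the right side depends only on the
boundary values of $U$.
\end{proof}

Let $\bar g(s)=s$ and $g(s)=s+\epsilon\psi(s-1)$, where $\psi\in C_0^1(\R)$ vanishes
on $(-\infty,0]$. For small $|\epsilon|$, \eqref{cond} holds.

Fix a polynomial $P$ with $P(0)=0$ and $\nabla'P(0)=0$. Extend the function $\Phi$
of $\bar g$ from a neighborhood of $e_N$ to a uniformly convex function with
bounded Hessian. Add to it the difference between the functions $\Phi$ of $g$ and
of $\bar g$, cut off near $e_N$. Minimize the resulting integral in a small half
ball, with the values $v_P$ on the spherical boundary.

As $\epsilon\to0$ the minimizers tend to $v_P$ in $H^1$. By \eqref{dg} they also
converge in $C^1$ in a smaller half ball, and there they solve \eqref{hodo}. The
estimates of the previous sections are uniform in $\epsilon$. So $f\to P$ in $C^2$
near $0$, and also in $C^3$ if \eqref{taylor} holds with some $\ell>2$.

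\subsection{The exponent $2\ell-1$}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Increasing $\ell$ slightly, we may assume that $\ell>2$, that $\kappa_0=2\ell-1$ is
not an integer, and that $\kappa>\kappa_0$. Take $N=2$, $P=x^3/6$, and
$\psi(\sigma)=(\sigma^+)^{\ell-1}$ near $0$. For small $\epsilon\ne0$ the free
boundary has a nondegenerate inflection point. In tangent coordinates there,
$f=bx^3/6+o(|x|^3)$ with $b>0$.

As in Section 5, Lemma \ref{approx} applies with $r_0=0$ and an exponent larger
than $3$. Write $P$ now for the resulting Taylor polynomial of $f$. By
\eqref{hess}, $|D^2(v-v_P)|\le C_\gamma|y|^\gamma$ for every $\gamma<1$. By
interpolation, $\nabla(v-v_P)=o(|y|^2)$. Hence $s-1=bxt+o(|y|^2)$.

We can therefore apply Lemma \ref{approx} with the exponent $\kappa_0$. With the
new $P$, normalized by $P(0)=0$, the functions
$\varrho^{-\kappa_0}(v-v_P)(\varrho y)$ converge weakly in $H^1_{loc}$ along a
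sequence $\varrho\to0$. The limit $z$ has polynomial growth in quadratic mean, and
\[
\dv\big(\nabla z-\epsilon((bxt)^+)^{\ell-1}e_2\big)=0\qquad\text{in }\{t>0\}.
\]
If $f\in C^\kappa$, then $z=0$ on $\{t=0\}$. Extended by zero, $z$ is then harmonic
outside the quadrant $\{x,t\ge0\}$, so it vanishes there. Hence we can test the
equation with the harmonic function $e^{-(1-i)x-(1+i)t}$. This gives
\[
0=\int_0^\infty\!\!\int_0^\infty(xt)^{\ell-1}e^{-(1-i)x-(1+i)t}\,dx\,dt
=2^{-\ell}\,\Gamma(\ell)^2,
\]
a contradiction.
\end{proof}

\subsection{Failure of $C^{2,1}$ regularity}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Take $N=3$, $P=\frac12(x_1^2-x_2^2)+\frac16x_1^3$, and
$\psi(\sigma)=\sigma/|\log\sigma|$ for small $\sigma>0$. The sign of $\epsilon$ will
be chosen below. Constants do not depend on $\epsilon$.

The mean curvature of the graph of $P$ changes sign at $0$. So $H$ vanishes at a
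point that tends to $0$ with $\epsilon$. Take tangent coordinates there. Then
$M=D^2f(0)$ has zero trace, and $c=|M|^2/2$ tends to $1$. Put
\[
W=v-t-\tfrac12x\cdot Mx-\tfrac12t|Mx|^2+\tfrac13ct^3,\qquad\sigma=ct^2-W_t .
\]
By \eqref{hess}, $|\nabla W|\le C|y|^{7/4}$. Expanding \eqref{hodo}, we find that
$s-1=\sigma+O(|y|^{11/4})$ and
\[
\dv(\nabla W-F)=0\ \text{ in }B_\rho^+,\qquad
F=\epsilon\psi(\sigma)e_3+O(|y|^{11/4}).
\]

\emph{Step 1: cubic approximations.} Extend $W$ evenly in $t$ and $F$ by
reflection. Let $\mathcal K$ be the fundamental solution of the Laplacian and
$r_j=2^{-j}$, for $j$ large. The function
\[
W^j=W-\int_{B_{2r_j}}\nabla\mathcal K(\cdot-y')\cdot F(y')\,dy'
\]
is harmonic in $B_{2r_j}$, and $\|\nabla(W-W^j)\|_{r_j}\le C\|F\|_{2r_j}$. So
$\nabla W^j(0)$ and $D^2W^j(0)$ tend to zero. Let $p_j$ be the cubic term of $W^j$ at
$0$, and let $\varphi_j=r_j^{-2}\|F\|_{r_j}$.

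Estimate $\nabla W^j(0)$ and $D^2W^j(0)$ by summing the potentials of $F$ over the
dyadic shells inside $B_{2r_j}$. Estimate $D^4W^j$ in $B_{r_j}$ by summing over the
shells outside. This gives
\begin{equation}\label{cubic}
\begin{gathered}
r_j^{-2}\|\nabla(W-p_j)\|_{r_j}\le C2^{-j}+C\sum_i2^{-|i-j|}\varphi_i,\\
|D^3(p_{j+1}-p_j)|\le C\varphi_{j-1}.
\end{gathered}
\end{equation}
As $p_j$ is even in $t$, we can write $-\partial_tp_j=t\,b_j\cdot x$ with
$b_j\in\R^2$. Set $\sigma_b=ct^2+t\,b\cdot x$.

\emph{Step 2: bounds.} The numbers $A_j=r_j^{-2}\|\sigma\|_{r_j}$ satisfy
$A_j\le C2^{j/4}$ and
\[
\varphi_j\le C|\epsilon|\frac{A_j}j+C2^{-j/2},\qquad
A_j\le C+C\sum_{i\le j}\varphi_i+C\sum_{i>j}2^{j-i}\varphi_i .
\]
So the finite quantity $S_J=\sup_jA_j\,j^{-1/10}2^{-(j-J)^+/2}$ satisfies
$S_J\le C+C|\epsilon|S_J$. For small $|\epsilon|$, letting $J\to\infty$, we get
$A_j\le Cj^{1/10}$. By \eqref{cubic},
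\begin{equation}\label{bounds}
|b_j|\le Cj^{1/10},\qquad
|b_{j+1}-b_j|+r_j^{-2}\|\nabla(W-p_j)\|_{r_j}\le Cj^{-9/10}.
\end{equation}
The Lipschitz constant of $\psi$ on $[-r_j,r_j]$ is at most $C/j$. Hence, in
quadratic mean on $B_{2r_j}^+$,
\[
\psi(\sigma)=\frac{\sigma_{b_j}^+}{2j\log2}+O(r_j^2j^{-3/2}).
\]
Since $b_j=-\nabla'\partial_t^2W^j(0)$, it follows that
\begin{equation}\label{drift}
b_{j+1}=b_j+\frac\epsilon j\,\Psi(b_j)+O(j^{-3/2}),
\end{equation}
where
\[
\Psi(b)=-\frac1{\log2}\int_{B_2^+\setminus B_1}
\sigma_b^+\,\nabla'\partial_t^3\mathcal K\,dy .
\]

\emph{Step 3: the drift does not vanish.} By symmetry $\Psi(b)$ is parallel to $b$.
To compute it take $b=|b|e_1\ne0$. The integrand is homogeneous of degree $-3$, so
we may integrate over $\{1<|(x_1,t)|<2,\ t>0\}$ instead. Write
$(x_1,t)=\varrho(\cos\theta,\sin\theta)$. Integration in $x_2$ replaces $\mathcal K$
by $(2\pi)^{-1}\log\varrho$, and
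$\partial_1\partial_t^3\log\varrho=6\varrho^{-4}\sin4\theta$. Thus $\Psi_1(b)$ is a
fixed nonzero multiple of $\int_0^\pi\sigma_b^+\sin4\theta\,d\theta$, taken on
$\varrho=1$.

Now $\int_0^\pi\sigma_b\sin4\theta\,d\theta=0$, so we may replace $\sigma_b^+$ by
$\sigma_b^-$. With $\phi=\pi-\theta$ and $\phi_0=\arctan(|b|/c)\in(0,\pi/2)$, the
integral is
\[
-\sqrt{|b|^2+c^2}\int_0^{\phi_0}\sin\phi\,\sin(\phi_0-\phi)\sin4\phi\,d\phi
=-\frac{\sqrt{|b|^2+c^2}}6\sin2\phi_0\,\sin^3\phi_0 ,
\]
which is negative. We can therefore choose the sign of $\epsilon$ so that
$\epsilon\Psi(b)$ is a positive multiple of $b$ for every $b\ne0$.

\emph{Step 4: conclusion.} For $\epsilon=0$ we have $\sigma=t^2+tx_1+O(|y|^3)$. By
\eqref{bounds}, if we fix $j_0$ large and then $|\epsilon|$ small, we get
$|b_{j_0}|\ge1/2$. By \eqref{drift}, $|b_j|\ge1/2-Cj_0^{-1/2}\ge1/4$ for all
$j\ge j_0$. If the $b_j$ were bounded, \eqref{drift} would give
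$|b_{j+1}|\ge|b_j|+c'/j-Cj^{-3/2}$ with $c'>0$, which is absurd. So they are
unbounded.

On the other hand, if $f\in C^{2,1}$, then $W(x,0)=O(|x|^3)$. By \eqref{bounds} and
the trace inequality, the coefficients of $p_j(\cdot,0)$ are then bounded. Since
$\Delta'p_j(\cdot,0)=b_j\cdot x$, this is a contradiction.
\end{proof}

\end{document}
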